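\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,width=15.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\ddc}{dd^c}
\newcommand{\Nc}{\mathscr N}
\newcommand{\Pc}{\mathscr P}
\newcommand{\Rc}{\mathscr R}
\newcommand{\Fc}{\mathscr F}
\newcommand{\Kc}{\mathscr K}
\newcommand{\qq}{\mathfrak q}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}

\title{\bf Equidistribution on subvarieties for generic endomorphisms of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

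\begin{abstract}
Let $f$ be a very general holomorphic endomorphism of $\P^k$ and $W$ any subvariety. We prove that the normalized intersections of $W$ with the iterated pull-backs of any effective cycle of codimension $p$ converge to the restriction to $W$ of the Green $(p,p)$-current. The convergence is uniform over cycles of given degree. We also prove that all sufficiently high preimages of any hypersurface are Kobayashi hyperbolic and have hyperbolically embedded complement.
\end{abstract}

\noindent\textbf{\textit{Keywords:}} Green currents, equidistribution, jets, multiplicity operators, hyperbolicity.

\noindent\textbf{\textit{Mathematics Subject Classification 2020:}} 37F80, 32U40, 32Q45, 14C17.

\section{Introduction}

Let $f:\P^k\to\P^k$ be a holomorphic endomorphism of algebraic degree $d\ge2$, where $k\ge 2$. Let $\omega$ be the Fubini--Study form of mass one and $T=\lim d^{-n}(f^n)^*\omega$ the Green current. The distribution in $\P^k$ of the preimages $f^{-n}(V)$ of a subvariety $V$ is now well understood. Much less is known about the points of a second subvariety $W$ which $f^n$ sends to $V$. Weak convergence of currents says nothing about them, since it does not pass to a given slice. It does not even give their number: the B\'ezout number might be absorbed by components of $W\cap f^{-n}(V)$ of excessive dimension.

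In this paper we solve this problem for very general $f$, with no hypothesis on $V$ or $W$. We call $f$ \emph{generic} if it has a homogeneous lift $F$ whose coefficients are algebraically independent over $\Q$. This excludes a countable union of hypersurfaces in the space of endomorphisms. If $W$ is irreducible of dimension $q$ and $Z$ is irreducible of codimension $p\le q$, let $W\bullet Z$ be the sum of the components of $W\cap Z$ of dimension $q-p$, counted with their intersection multiplicities. We extend this to cycles $Z$ by linearity.

\begin{theorem}\label{thm:main}
Let $f$ be generic. Let $W\subset\P^k$ be an irreducible subvariety of dimension $q$, and let $1\le p\le q$ and $\delta\ge1$. Then, for every effective cycle $V$ of codimension $p$ and degree $\delta$,
\[
d^{-pn}\,[W\bullet (f^n)^*V]\longrightarrow \delta\, T^p\wedge[W]\qquad (n\to\infty)
\]
in the sense of currents. On each test form, the convergence is uniform in $V$.
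\end{theorem}

For $p=q$, the set $W\cap f^{-n}(V)$ thus has $(1+o(1))\,d^{qn}\deg V\deg W$ isolated points, counted with multiplicity, and their limit distribution does not depend on $V$. The same method gives a second result.

\begin{theorem}\label{thm:hyp}
Let $f$ be generic and $\delta\ge1$. There is $n_0$ such that, for all $n\ge n_0$ and all hypersurfaces $V$ of degree $\delta$, the hypersurface $f^{-n}(V)$ is Kobayashi hyperbolic and its complement is hyperbolically embedded in $\P^k$.
\end{theorem}

Both statements fail for the power map and a coordinate hyperplane, so some condition on $f$ is needed. The images of a hyperplane under $f^n$ show that $n_0$ must depend on $\delta$.

The case $W=\P^k$ of Theorem \ref{thm:main} is due to Dinh--Sibony \cite{DS09}, for a Zariski open set of maps. For arbitrary $f$, this case is the subject of their conjecture in \cite{DS08}. Partial results were obtained in \cite{Ahn,DS08,Taflin}, and Ahn--Vu \cite{AV} treated non-pluripolar products in place of cycles. Liu--Yang--You \cite{LYY} have recently proved the conjecture. For a proper subvariety $W$, the value distribution theory of \cite{RS,DS06} applies to almost every $V$ in a homogeneous family, but not to a prescribed $V$. Saleh--Yap \cite{SY} study intersections of an iterated curve with a fixed curve. Fakhruddin \cite{Fakh} proved the dynamical Mordell--Lang conjecture for generic maps; this concerns the case where $W$ is a point. Finally, general hypersurfaces of large degree and their complements are hyperbolic \cite{Siu,Brotbek,BD}. Those results do not apply in Theorem \ref{thm:hyp}, where $f^{-n}(V)$ may be singular or reducible and moves in a family of bounded dimension.

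The main step is Theorem \ref{thm:jets}. It implies that $f^n|_W$ cannot satisfy a fixed algebraic differential equation, even up to an error $e^{-cd^n}$, near the support of $T^q\wedge[W]$. We follow the pattern of the Bloch--Ochiai theorem \cite{Ochiai}. The invariant frame of an abelian variety is replaced by the inverse branches of $f$ at a non-archimedean place where they are conformal. We then use multiplicity operators \cite{Gab,BN} to show that most intersection points hardly move when $V$ is moved by $e^{-\varepsilon d^n}$. This allows us to regularize $V$ and to apply superpotentials.

\section{Superpotentials}

This section collects the estimates from pluripotential theory that we need. Put $G=\lim d^{-n}\log\|F^n\|$ and $u_T=G-\log\|\cdot\|$. The convergence is uniform, with error $O(d^{-n})$, and $T=\omega+\ddc u_T$. We say that $\psi$ is \emph{$AT$-psh} if $\psi+Au_T$ is $A\omega$-psh.

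Let $R$ be a closed positive $(q,q)$-current of mass one. Its \emph{$\theta$-regularization} is the average of $a_*R$ for a smooth probability measure on the ball of radius $\theta$ about the identity in $\mathrm{Aut}(\P^k)$. It is a smooth form of sup-norm at most $C\theta^{-C}$ \cite[Proposition 2.1.6]{DS09}.

Let $S$ be a smooth closed positive $(q,q)$-form of mass one. Write $S-\omega^q=\ddc U$ with $U$ smooth and $\langle U,\omega^{k-q+1}\rangle=0$. The superpotential of $S$ is the function $R\mapsto\langle R,U\rangle$ on closed positive currents of bidimension $(q-1,q-1)$. By \cite[Lemma 3.2.10]{DS09},
\begin{equation}\label{eq:sp}
|\langle R,U\rangle|\le C\|R\|(1+\log^+\|S\|_\infty).
\end{equation}

\begin{lemma}\label{lem:sp}
Let $W$ be irreducible of dimension $q$ and put $\mu_W=T^q\wedge[W]$. If $\psi\not\equiv-\infty$ on $W$ and $\psi$ is $A\omega$-psh or $AT$-psh on $\P^k$, then
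\[
\big|\langle d^{-qn}(f^n)^*S\wedge[W]-\mu_W,\psi\rangle\big|\le CA\,d^{-n}(1+\log^+\|S\|_\infty),
\]
where $C$ depends only on $f$ and $W$.
\end{lemma}

\begin{proof}
By linearity and decreasing approximation, we may take $\psi$ smooth and $A\omega$-psh. Then $(f^n)_*(\ddc\psi\wedge[W])$ is a difference of closed positive currents of mass $O(Ad^{(q-1)n})$. So \eqref{eq:sp} reduces the claim to the case $S=\omega^q$. That case follows by integration by parts, since $d^{-n}(f^n)^*\omega-T$ has a potential of size $O(d^{-n})$.
\end{proof}

In particular $\mu_W$ does not charge proper subvarieties of $W$. Suppose that $AT$-psh functions $\psi_n$ converge in $L^1_{\rm loc}$ on a dense Zariski open subset of $W_{\rm reg}$, and let $\psi$ be the upper semicontinuous representative of the limit. Then
\begin{equation}\label{eq:hartogs}
\limsup_n\ \sup_W\psi_n\le\sup\psi,\qquad \langle\mu_W,\psi_n\rangle\to\langle\mu_W,\psi\rangle .
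\end{equation}
Both are standard on a desingularization of $W$. The first is Hartogs' lemma, and the second holds because $T$ has continuous potentials.

\section{Generic endomorphisms}

In this section $k\ge1$, and $f$ is a generic endomorphism of $\P^k$ over an algebraically closed field of characteristic zero. Such a map lies in every non-empty Zariski open set of maps defined over $\Q$. We write $H=\{z_0=0\}$ and $o=[1:0:\dots:0]$.

\begin{lemma}\label{lem:generic}
The local degrees of all the iterates of $f$ are at most $\kappa=2^kk!$. At each fixed point, the eigenvalues of $Df$ are algebraically independent over $\Q$.
\end{lemma}

\begin{proof}
For the first claim we argue as in \cite[Lemma 5.4.5]{DS09}. The condition on $f^n$ is Zariski open and defined over $\Q$, so one example is enough. Take a map of $\P^1$ with simple critical points, and compose it with a M\"obius map which contracts strongly towards a general point. The critical orbits then stay near that point, so all iterates have local degrees at most $2$. The induced map of $\mathrm{Sym}^k\P^1=\P^k$ is an example.

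The pairs $(F,x)$ with $f(x)=x$ form an irreducible variety over $\Q$, of the same dimension as the space of lifts $F$. So our pair is a generic point of it. On this variety the characteristic polynomial of $Df(x)$ is arbitrary: take $x=o$ and the map $z\mapsto Az+(z_1^d,\dots,z_k^d)$.
\end{proof}

The next lemma is a well-known consequence of Noetherianity; compare \cite{Gignac}.

\begin{lemma}\label{lem:noeth}
Let $\Gamma_m$ be irreducible subvarieties with $f(\Gamma_{m+1})=\Gamma_m$. If a Zariski closed set $E$ contains $\Gamma_m$ for a set of $m$ of positive upper density, then $E$ contains a periodic irreducible subvariety of dimension at least $\dim\Gamma_0$.
\end{lemma}

\begin{proof}
Let $Y\subset E$ be a minimal closed set with the same property. It is irreducible. For some $j\ge1$, the set of $m$ such that $Y$ contains both $\Gamma_m$ and $\Gamma_{m-j}$ has positive upper density. By minimality, $Y\subset f^{-j}(Y)$.
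\end{proof}

\begin{proposition}\label{prop:irred}
Let $Y_m$ be irreducible curves with $f(Y_{m+1})=Y_m$, and let $e_m$ be the degree of $Y_{m+1}\to Y_m$. Then $e_m=d^k$ for a set of $m$ of density one.
\end{proposition}

\begin{proof}
The statement implies that there is no periodic subvariety of dimension $0<b<k$, which is a theorem of Fakhruddin \cite{Fakh}. Indeed, curves $Y_m$ chosen in its cycle would satisfy $e_0\cdots e_{m-1}=O(d^{bm})$ by B\'ezout's theorem. We argue by induction on $k$, the case $k=1$ being trivial.

Adjoin a new transcendental $\lambda$ and write $f=A\circ g$ with $A=\mathrm{diag}(\lambda,1,\dots,1)$. Then $\lambda$ and the coefficients of $g$ are algebraically independent. Extend the $\lambda$-adic valuation, trivial on the field of coefficients of $g$, to a discrete valuation of a finitely generated field of definition of $Y_0$, and then to its algebraic closure. A bar denotes reduction; for cycles see \cite[\S20.3]{Fulton}. The map $\bar g$ is generic. If $\pi$ is the projection from $o$ to $H$, then $h=\pi\circ\bar g|_H$ is a generic endomorphism of $H\simeq\P^{k-1}$. By induction, its periodic irreducible subvarieties are points or $H$. We will use that
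\begin{equation}\label{eq:A}
\overline{Ay}=\pi(\bar y)\quad\text{if }\bar y\ne o.
\end{equation}

\emph{Step 1. For large $m$, the cycle $\bar Y_m$ has no component in $H$.}
Let $y_m$ be the generic point of $Y_m$. Consider the extensions of the valuation to the function field of $Y_m$ for which $\bar y_m$ is the generic point of a curve in $H$. They form a finite set $\mathcal V_m$, and we must show that it is eventually empty. By \eqref{eq:A}, restriction maps $\mathcal V_{m+1}$ to $\mathcal V_m$. If the claim fails, we can choose a compatible sequence of valuations. Let $K_m$ be their residue fields and $\Gamma_m\subset H$ the corresponding curves. Since $\bar y_0=h^m(\bar y_m)$, comparison of degrees on the curve with function field $K_m$ gives $[K_m:K_0]\ge cd^m$.

As $\bar g$ is generic, there is a proper closed subset $E$ of $H$ such that $\bar g$ is injective on $H\setminus E$ and \'etale at its points. Suppose that $\Gamma_{m+1}\not\subset E$. Then $\bar y_{m+1}$ is rational over $K_m$, because its image $\overline{A^{-1}y_m}$ is. Hensel's lemma gives $K_{m+1}=K_m$. By Lemma \ref{lem:noeth}, this holds for a set of $m$ of density one. For the other $m$ we have $[K_{m+1}:K_m]\le d^k$. Hence $[K_m:K_0]=e^{o(m)}$, a contradiction.

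\emph{Step 2.} For $a\in H$, let $L_a$ be the line through $o$ and $a$. Let $E'$ be the closed set of $a$ such that the cycle $\bar g^*L_a$ is reducible or non-reduced. We claim that $E'$ contains no periodic point of $h$, hence no periodic subvariety. Such a point $a$ is algebraic over the field of coefficients of $h$. So $\bar g^*L_a$ is given by $k-1$ equations $h_i+z_0R_i=0$, where the $R_i$ are forms of degree $d-1$ which are generic over the field of definition of the $h_i$. By Bertini's theorem, this curve is reduced and irreducible outside $H$. It meets $H$ in the finite set $h^{-1}(a)$, which proves the claim.

\emph{Step 3.} For large $m$, write $\bar Y_m\cdot H=\sum_a n_m(a)\,a$. By \eqref{eq:A} and Step 1, every component of the reduction of $A^{-1}Y_m$ is a line through $o$. Since $A$ fixes $H$ pointwise, this reduction is $\sum n_m(a)L_a$. Therefore
\[
\bar Y_{m+1}\le\sum n_m(a)\,\bar g^*L_a,\qquad \bar g_*\bar Y_{m+1}=e_m\sum n_m(a)L_a .
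\]
For $a\notin E'$, the coefficient of $\bar g^*L_a$ in $\bar Y_{m+1}$ is thus $e_md^{-k}n_m(a)$. Intersecting with $H$, we get
\[
n_{m+1}(a')\le \deg_{a'}(h)\,n_m(h(a')),
\]
with an extra factor $e_md^{-k}$ on the right if $h(a')\notin E'$. As the supports are finite and non-empty, we can choose points $a_m$ with $n_m(a_m)\ge1$ and $h(a_{m+1})=a_m$. The product of the local degrees of $h$ at these points is finite by Lemma \ref{lem:generic}. So only finitely many $m$ satisfy both $a_m\notin E'$ and $e_m<d^k$. By Lemma \ref{lem:noeth}, the set of $m$ with $a_m\in E'$ has density zero.
\end{proof}

\section{Backward orbits of jets}

From now on $k\ge2$. Fix $1\le q\le k$ and $r\ge1$. Let $J$ be the variety of $r$-jets at $0$ of maps $t\mapsto x(t)$ from affine $q$-space to $\P^k$. The map $f$ acts on $J$ by composition, and is \'etale outside the jets based at critical points. Over a standard affine chart, the coordinates of a jet are $(y,a)$, where $y=x(0)$ and $a$ is the list of Taylor coefficients of orders $1$ to $r$. In this section we use the chart $\P^k\setminus H$. Our goal is Proposition \ref{prop:descent}. We prove it after embedding the coefficients of $f$ in an $\ell$-adic field.

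Suppose that an endomorphism $g$ has $d^k$ distinct preimages $a_i\notin H$ of $o$. Let $\psi_i$ be the local inverse of $g$ with $\psi_i(0)=a_i$. Let $\qq_i$ be the quadratic part of $D\psi_i(0)^{-1}\psi_i$, seen as a vector field. Recall that the homogeneous vector fields of a given degree $j\ge2$ form a sum of two non-isomorphic irreducible $\mathfrak{gl}_k$-modules: the fields without divergence, and the multiples of the Euler field.

\begin{lemma}\label{lem:model}
There is such a map $g$ of degree $d$ over $\overline\Q$ for which:
\begin{enumerate}
\item[(a)] no fiber of $g$ is contained in $H$;
\item[(b)] $Dg(a_1)$ and $Dg(a_2)$ have simple spectra, and their centralizers generate $\mathfrak{gl}_k$;
\item[(c)] $\qq_1-\qq_2$ generates the $\mathfrak{gl}_k$-module of quadratic vector fields.
\end{enumerate}
\end{lemma}

\begin{proof}
These are Zariski open conditions on the irreducible space of triples $(g,a_1,a_2)$, where we may allow $g$ to have base points. So it is enough to realize them separately. For (a), the span of a fiber of the power map is a coordinate subspace, and a general hyperplane contains none of these. For (b), take $a_1=0$, $a_2=e_1$ and $g(z)=Az+z_1Bz$ with $Be_1=-Ae_1$. This gives any two differentials with opposite first columns, hence any two invertible matrices up to scaling and simultaneous conjugation. For (c), the map $(z_1-z_1^2,z_2+z_1z_2,z_3,\dots,z_k)$ gives $\qq_1-\qq_2=-\frac32z_1z_2\partial_2$, which lies in neither summand.
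\end{proof}

These properties survive reduction modulo a large prime $\ell$. Let $L$ be a finite unramified extension of $\Q_\ell$, with ring of integers $O$, over which $g$, the $a_i$ and the eigenvalues in (b) are defined. We perturb the lift $(g_0,\dots,g_k)$ over $O$, keeping its reduction, so that its coefficients become algebraically independent. We can then embed the coefficients of $F$ in $L$ so that $F=(\ell g_0,g_1,\dots,g_k)$.

Let $B$ be the closed unit polydisc in $\overline\Q_\ell^{\,k}$. By (a), every point of $\P^k(\overline\Q_\ell)$ has a preimage in $B$ under $f$. On $B$, the map $f$ has $d^k$ inverse branches $\gamma_i(y)=\psi_i(\ell y)$, where $\psi_i\in O[[z]]^k$. They map $B$ to disjoint subsets of $B$. For a word $w=w_1\dots w_j$, put $\gamma_w=\gamma_{w_j}\circ\dots\circ\gamma_{w_1}$ and
\[
\varphi_{w,y}(\zeta)=D\gamma_w(y)^{-1}\big(\gamma_w(y+\zeta)-\gamma_w(y)\big).
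\]
The matrix $\ell^{-j}D\gamma_w$ is invertible over the Tate algebra $O\langle y\rangle$. By induction on $j$, the components of $\varphi_{w,y}(\zeta)$ lie in $O\langle y,\zeta\rangle$, and
\begin{equation}\label{eq:cong}
\varphi_{wi,y}\equiv\varphi_{w,y}\bmod\ell^{j+1},\qquad
\varphi_{w,y}(\zeta)\equiv\zeta+\ell\qq_{w_1}(\zeta)\bmod\ell^2 .
\end{equation}
So $\varphi_{w,y}$ is also defined for infinite words. Let $\Nc$ be the group of $(r+1)$-jets at $0$ of maps tangent to the identity. It is an affine space.

\begin{lemma}\label{lem:dense}
For every $D$, there are $N$ and a word $w^0$ of length $N$ with the following property. Let $y\in\gamma_{w^0}(B)$, and let $\Sigma$ be a set of infinite words which contains a continuation of every word of length $N$. Then the jets of $\varphi_{w,y}$, $w\in\Sigma$, lie on no hypersurface of $\Nc$ of degree at most $D$.
\end{lemma}

\begin{proof}
View $B\times\Nc$ as the bundle of $(r+1)$-jets of local charts modulo affine maps. Changes of coordinates and vector fields lift to it, and act affinely on the fibers. Each infinite word $w$ gives a section $\varphi_w$, and $\varphi_{iw}=\gamma_i^*\varphi_w$. Let $\Pc$ be the space of polynomials of degree at most $D$ on $\Nc$, and $\Fc$ the fraction field of $O\langle y\rangle$. Let $\Rc\subset\Fc\otimes\Pc$ be the subspace of elements which vanish on all these sections. We first prove that $\Rc=0$.

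Pull-back by $\gamma_i$ carries the linear equations of $\Rc$ to the equations given by the words $iw$, and preserves their rank. So this subsystem already defines $\Rc$, and $\gamma_i^*\Rc\subset\Rc$.

Let $\mathfrak g$ be the Lie algebra of vector fields over $O\langle y\rangle$ whose lifts preserve $\Rc$. For $i=1,2$, let $y_i$ be the fixed point of $\gamma_i$ and $\Lambda_i=D\gamma_i(y_i)$. The coordinate $u=\varphi_{ii\dots,y_i}(y-y_i)$ on $B$ conjugates $\gamma_i$ to $\Lambda_i$. Diagonalize $\Lambda_i$, with eigenvalues $\lambda=(\lambda_1,\dots,\lambda_k)$. In these coordinates, take the reduced echelon basis of $\Rc$ with respect to the monomials of $\Pc$. By uniqueness, its members are eigenvectors of $\gamma_i^*$. So each of their coefficients satisfies $c(\Lambda_iu)=\lambda^\alpha c(u)$, where $\alpha\in\mathbb Z^k$ is the difference of the weights of two monomials. By Lemma \ref{lem:generic} and expansion in iterated Laurent series, $c$ is a constant multiple of $u^\alpha$. Hence all the fields $u_j\partial/\partial u_j$ belong to $\mathfrak g$. By \eqref{eq:cong}, their sum is
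\[
E_i\equiv (y-y_i)-\ell\qq_i(y-y_i)\bmod\ell^2 .
\]

The field $\tau=E_1-E_2$ reduces modulo $\ell$ to a non-zero translation. By (b), the reduction of $\mathfrak g$ then contains all affine fields. Moreover $\ell^{-1}(\tau+[E_1,\tau])$ belongs to $\mathfrak g$, and reduces to $2(\qq_2-\qq_1)$ plus an affine field. By (c), the reduction of $\mathfrak g$ contains all fields of degree at most $2$. So $\mathfrak g$ spans the $2$-jets of vector fields at every $y\in B$. In characteristic zero, the quadratic fields generate all homogeneous fields of higher degree: the brackets $[z_1^2\partial_1,z_1^j\partial_2]$ and $[z_1^2\partial_1,z_1^{j-1}z_2\partial_2]$ generate both summands in degree $j+1$. Thus the fields in the span of $\mathfrak g$ which vanish to order two at $y$ induce the whole Lie algebra of $\Nc$.

Choose $y$ at which an echelon basis of $\Rc$ is regular. The values of this basis span a space of polynomials on $\Nc$ which is invariant under that Lie algebra. They vanish at $\varphi_{w,y}$, hence vanish there to infinite order. This proves that $\Rc=0$.

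Consequently, for a basis $(P_i)$ of $\Pc$ and suitable infinite words $w^1,w^2,\dots$, the determinant $\Delta(y)=\det(P_i(\varphi_{w^j,y}))$ is a non-zero analytic function. We claim that it does not vanish identically on the Cantor set $\Kc=\bigcap_j\bigcup_{|w|=j}\gamma_w(O^k)$. Otherwise some derivative $\Delta'$ of $\Delta$ vanishes on $\Kc$ and has non-zero differential at a point $y_0\in\Kc$. Take a long word $w$ with $y_0\in\gamma_w(\Kc)$. A constant multiple of $\Delta'\circ\gamma_w$ then reduces to a non-constant affine function which vanishes at all the $\bar a_i$. This is impossible, since a hyperplane contains at most $d^{k-1}$ points of a fiber of $\bar g$.

Take $y_0\in\Kc$ with $\Delta(y_0)\ne0$, and $w^0$ of large length $N$ with $y_0\in\gamma_{w^0}(B)$. By \eqref{eq:cong}, the determinant stays non-zero if we move $y_0$ in $\gamma_{w^0}(B)$ and change the words $w^j$ after their $N$-th letter.
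\end{proof}

\begin{proposition}\label{prop:descent}
Let $f$ be generic over an algebraically closed field $\kk$, and let $K\supset\kk$ be a field. Let $x_m\in J(K)$ satisfy $f(x_{m+1})=x_m$, and let $y_m$ be the base point of $x_m$. Assume that $x_0$ is the jet of an immersion, that $y_0\notin\P^k(\kk)$, and that $\kk(x_0)$ has transcendence degree $e\le\dim J-k$ over $\kk$.

Then there are integers $m$ and $C$ such that the following holds for every $j\ge0$. We have $y_{m+j}\notin H$, and there are $\nu\ge1$ and polynomials $R_0,\dots,R_k$ over $\kk$, of degree at most $C\nu$, with
\[
R_0(x_{m+j})\ne0,\qquad R_i(x_{m+j})=y_{m,i}^\nu\,R_0(x_{m+j})\quad(1\le i\le k).
\]
\end{proposition}

The point is that $C$ does not depend on $j$, although $y_m$ has degree $d^j$ in $y_{m+j}$.

\begin{proof}
By Lemma \ref{lem:generic}, after discarding finitely many terms no $y_m$ is critical. The fields $K_m=\kk(x_m)$ then satisfy $K_{m+1}=K_m(y_{m+1})$. We claim that $[K_{m+1}:K_m]=d^k$ for a set of $m$ of density one. Take a transcendence basis of $K_0$ containing a coordinate of $y_0$, and let $\kk'$ be the algebraic closure of the field generated by the other elements. Then $y_m$ is the generic point of a curve $Y_m$ over $\kk'$. The degrees $[\kk'K_m:\kk'(y_m)]$ are finite and non-increasing, so they stabilize. Hence $[K_{m+1}:K_m]\ge\deg(Y_{m+1}\to Y_m)$ for large $m$, and Proposition \ref{prop:irred} gives the claim.

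Let $Z_m\subset J$ be the Zariski closure of $x_m$ over $\kk$. Since $Z_{m+1}$ is a component of $f^{-1}(Z_m)$, all these varieties and $F$ are defined over an algebraically closed field $\kk_0$ of finite transcendence degree. Extend the embedding of the coefficients of $F$ to an embedding $\kk_0\subset\overline\Q_\ell$.

Take $N$ and $w^0$ from Lemma \ref{lem:dense} with $D=\dim J$. Choose $m$ so that $[K_{i+1}:K_i]=d^k$ for $m-N-1\le i<m+N$. Take a $\overline\Q_\ell$-point of $Z_{m-N-1}$ which is generic over $\kk_0$. Pass to a preimage based in $B$, and then apply $\gamma_{w^0}$. We obtain a generic point $z$ of $Z_m$, based at some $y\in\gamma_{w^0}(B)$. Call a word $w$ of length $j$ \emph{admissible} if $\gamma_w(z)\in Z_{m+j}$. In that case $\gamma_w$ maps the germ of $Z_m$ at $z$ into $Z_{m+j}$, and $w$ has exactly $[K_{m+j+1}:K_{m+j}]$ admissible continuations by one letter. So there are $D_j=[K_{m+j}:K_m]$ admissible words of length $j$. All words of length $N$ are admissible.

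\emph{Step 1. A non-degenerate Gauss map.}
For a chart $\varphi$ and a jet $x$ near $z$, let $\Gamma_\varphi(x)$ be the list of Taylor coefficients of orders $1$ to $r$ of $\varphi(x(t)-y)$. A tangent vector to $J$ at $z$ is an $r$-jet $\eta(t)$ of a vector field along $z$. It is killed by $d\Gamma_\varphi$ exactly when
\[
D\varphi(z(t)-y)\,\eta(t)=\eta(0)\quad\text{up to order }r .
\]
Suppose that $\eta\neq0$. If $\eta(0)=0$, no $\varphi\in\Nc$ satisfies this. If $\eta(0)\ne0$, the solutions form an affine subspace of $\Nc$ of codimension $\dim J-k$. To see this, extend $\eta$ to a vector field, which is possible as $z$ is an immersion, and straighten that field. Since $\dim\P(T_zZ_m)=e-1<\dim J-k$, the map $d\Gamma_\varphi$ is injective on $T_zZ_m$ for general $\varphi$. Its minors have degree at most $D$ in $\varphi$. By Lemma \ref{lem:dense}, it is injective for $\varphi=\varphi_{w^*,y}$, for some infinite word $w^*$ with admissible prefixes. Choose a linear map $\pi$ to affine $e$-space such that $\pi\circ\Gamma_\varphi|_{Z_m}$ is a local isomorphism at $z$.

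\emph{Step 2. We have $\deg Z_{m+j}\ge cD_j$, with $c>0$ independent of $j$.}
Here the degree is that of the affine part, in the coordinates $(y,a)$. By the inverse function theorem, the equation $\pi\Gamma'(x)=\pi\Gamma_\varphi(z)$ has a simple solution on $Z_m$ near $z$ whenever $\Gamma'$ is close enough to $\Gamma_\varphi$. Fix a large $N'$ and let $j\ge N'$. At least $d^{-kN'}D_j$ admissible words of length $j$ share their first $N'$ letters with $w^*$. The matrices $\ell^{-j}D\gamma_w(y)$ lie in the compact group $\mathrm{GL}_k(O')$, where $O'$ is the ring of integers of $L(y)$. So for $cD_j$ of these words they agree modulo $\ell^{N'}$. Let $A$ be the matrix $D\gamma_w(y)$ for one of them. For each of them, by \eqref{eq:cong}, the map
\[
x\longmapsto A^{-1}a(\gamma_w(x))=A^{-1}D\gamma_w(y)\,\Gamma_{\varphi_{w,y}}(x)
\]
is close to $\Gamma_\varphi$. Hence the affine subspace $\pi(A^{-1}a)=\pi\Gamma_\varphi(z)$, of codimension $e$, meets $Z_{m+j}$ in at least $cD_j$ isolated points. They are distinct because the sets $\gamma_w(B)$ are disjoint.

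\emph{Step 3.} We return to $\kk$. Let $\bar Z_i$ be the closure of the affine part of $Z_i$ in $\P^{\dim J}$. Take a smooth projective model $Z$ of $Z_{m+j}$ with morphisms to $\bar Z_{m+j}$, to $\bar Z_m$, and to $\P^k$ through $y_m$. Let $\xi,\xi_0,\xi_H$ be the pull-backs of the three hyperplane classes. They are nef, and $\xi_0-\xi_H$ is effective.

By the formulas for the derivatives of an inverse function, the coordinates of $x_{m+j}$ are fractions with a common denominator, whose terms have degree $O(d^j)$ in $y_{m+j}$ and degree $O(1)$ in $x_m$. Since $\xi_H$ is $d^j$ times the hyperplane class of $y_{m+j}$, the class $C_1\xi_0-\xi$ is effective for some $C_1$ independent of $j$. Therefore
\[
\xi^{e-1}\xi_H\le C_1^{e-1}\xi_0^e=C_1^{e-1}D_j\deg Z_m,\qquad \xi^e\ge cD_j .
\]
Siu's criterion \cite[Theorem 2.2.15]{Laz} says that $\alpha-\beta$ is big if $\alpha,\beta$ are nef and $\alpha^e>e\,\alpha^{e-1}\beta$. So $C_2\xi-\xi_H$ is big for an integer $C_2$ independent of $j$.

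Multiply a non-zero section of $\nu(C_2\xi-\xi_H)$ by the $\nu$-th powers of the homogeneous coordinates of $y_m$. Multiply also by a fixed non-zero section of a twist of the conductor ideal of $\bar Z_{m+j}$. The products are sections on $\bar Z_{m+j}$. For large $\nu$, they are restrictions of polynomials $R_i$ of degree at most $(C_2+1)\nu$.
\end{proof}

\section{Jets of forward orbits}\label{sec:jets}

We now work over $\C$. Fix a non-principal ultrafilter on $\mathbb N$. Until the end of the paper, limits in $n$ and statements about large $n$ refer to it. Let $\kk$ be the ring of complex sequences $(c_n)$ with $\lim d^{-n}\log|c_n|\le0$, modulo the ideal of those for which the limit is negative. It is an algebraically closed field containing $\C$. We represent a polynomial $P$ over $\kk$ by complex polynomials $P_n$, lifting each coefficient.

Let $\Omega$ be a ball in $\C^q$, with $1\le q\le k$. Let $\iota_n:\Omega\to\C^{k+1}\setminus\{0\}$ be holomorphic maps which converge locally uniformly to a map $\iota$ without zeros. Put
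\[
u=G\circ\iota,\qquad X_{m,n}=F^{n-m}\circ\iota_n .
\]
Then $d^{-n}\log\|X_{m,n}\|\to d^{-m}u$ locally uniformly. For a sequence $h=(h_n)$ of holomorphic functions with $\log|h_n|\le O(d^n)$ locally, let $v_h$ be the limit of $d^{-n}\log|h_n|$. It is a psh function or $-\infty$.

Fix $m,r\ge0$ and a chart $\{z_i\ne0\}$. Let $P$ be a polynomial over $\kk$ of degree at most $D$ in the coordinates of $r$-jets in this chart. Then
\[
\hat P_n=(X_{m,n}^i)^{(r+1)D}\,P_n\big(j^r[X_{m,n}]\big)
\]
is a homogeneous polynomial of degree $(r+1)D$ in $X_{m,n}$ and its derivatives. Cauchy's estimates give
\begin{equation}\label{eq:upper}
v_{\hat P}\le(r+1)Dd^{-m}u .
\end{equation}

\begin{theorem}\label{thm:jets}
If $f$ is generic and $P\ne0$, then equality holds in \eqref{eq:upper} at every point $t_0$ of the support of $(\ddc u)^q$.
\end{theorem}

\begin{proof}
For sequences $h$ defined on a neighborhood of $t_0$, Hartogs' lemma gives
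\[
\val(h):=v_h(t_0)=\lim_{\rho\to0}\lim_n d^{-n}\log\sup_{\|t-t_0\|<\rho}|h_n(t)| .
\]
So $e^{\val}$ is a multiplicative ultrametric seminorm, which the derivations $\partial_j$ do not increase. Divide by its kernel, pass to the fraction field, and let $K$ be the residue field. It contains $\kk$ and inherits commuting derivations $\partial_1,\dots,\partial_q$ which vanish on $\kk$. The sequence $X_m=(X_{m,n})_n$ defines a point $y_m\in\P^k(K)$, and $f(y_{m+1})=y_m$. The Taylor expansion of $y_m$ gives an $r$-jet $x_m\in J(K)$ for each $r$.

It is enough to prove that these jets are generic points of $J$ over $\kk$. Indeed, every coordinate of $X_m$ then has value $d^{-m}u(t_0)$, and $P(x_m)\ne0$ in $K$, which is the required equality. We treat $x_0$. For $x_m$, one starts the sequence at $m$.

The jet $x_0$ is that of an immersion. Otherwise $X_0\wedge\partial_1X_0\wedge\dots\wedge\partial_qX_0$ has value less than $(q+1)u(t_0)$, so $[X_{0,n}]^*\omega^q$ tends to zero near $t_0$. But $d^{-qn}[X_{0,n}]^*\omega^q\to(\ddc u)^q$. In particular $y_0\notin\P^k(\kk)$.

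Suppose that some jet of $y_0$ is not generic. Then some derivative of an affine coordinate is algebraic over the derivatives which precede it in a ranking by order. The same holds for all its derivatives with respect to $t_1$. So for large $r$, the transcendence degree of $\kk(x_0)$ is at most $\dim J-k$, and Proposition \ref{prop:descent} applies. Take $j$ so large that
\[
\alpha:=(r+1)C\nu d^{-m-j}<\beta:=\nu d^{-m}.
\]
Form the vector $\hat R=(\hat R_0,\dots,\hat R_k)$ at level $m+j$, and let $U$ be the vector of $\nu$-th powers of the coordinates of $X_m$. Then $d^{-n}\log\|U_n\|\to\beta u$ locally uniformly, and
\[
v_{\hat R_i}\le\alpha u,\quad \val(\hat R_0)=\alpha u(t_0),\quad\val(U_0)=\beta u(t_0),\quad
\val(\hat R\wedge U)<(\alpha+\beta)u(t_0).
\]

We omit the index $n$ and put $\Phi=\langle\hat R,U\rangle/\|U\|^2$. Then
\[
\|\hat R-\Phi U\|=\frac{\|\hat R\wedge U\|}{\|U\|},\qquad
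\bar\partial\Phi=\|U\|^{-2}\sum_i(\hat R_i-\Phi U_i)\,\overline{\partial U_i}.
\]
On a small ball about $t_0$, we get $|\bar\partial\Phi|\le\exp\big(((\alpha-\beta)u(t_0)-c)d^n\big)$ for some $c>0$. Solving $\bar\partial$ with uniform estimates, we find holomorphic functions $\Psi$ such that $|\Psi-\Phi|$ satisfies the same bound, up to a constant. Since $|\Phi|\le\|\hat R\|/\|U\|$, we have $v_\Psi\le(\alpha-\beta)u$ near $t_0$. Since $\val(\hat R_0-\Psi U_0)<\alpha u(t_0)$, equality holds at $t_0$.

Thus the psh function $v_\Psi+(\beta-\alpha)u$ has a local maximum at $t_0$, and is constant near $t_0$. Both summands are psh, so $\ddc u=0$ near $t_0$. This is a contradiction.
\end{proof}

\section{Multiplicity operators}\label{sec:mult}

We recall the operators of Gabrielov \cite{Gab} and Binyamini--Novikov \cite{BN}, and use them to construct an auxiliary function. Let $h=(h_1,\dots,h_q)$ be power series in $t=(t_1,\dots,t_q)$, and let $\mm=(t)$. Consider the linear map $(b_l)\mapsto\sum b_lh_l$ on polynomials modulo $\mm^{M+1}$. Its minors of size $\binom{M+q}{q}-M$ are the \emph{multiplicity operators of order $M$} of $h$. By Nakayama's lemma, they all vanish if and only if the ideal $(h)$ has colength greater than $M$. For $q=1$, they are the Taylor coefficients of $h$ of order at most $M$.

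\begin{lemma}[see \cite{BN}]\label{lem:BN}
Let $h$ be holomorphic and bounded by $1$ on the unit polydisc. Suppose that one of these minors has modulus at least $\tau\in(0,1]$. For $0<\rho\le c\tau$, there is a polydisc centered at $0$, with radii at most $\rho$, on whose boundary $\|h\|\ge c\tau\rho^M$. Here $c>0$ depends only on $q$ and $M$.
\end{lemma}

\begin{proof}
For each $j$, the span of the columns of the minor contains a polynomial $p_j(t_j)$ of degree at most $M$ and norm one, by a dimension count. By Cramer's rule, $p_j\equiv\sum b_lh_l$ modulo $\mm^{M+1}$ with $\|b_l\|\le C/\tau$. So $|p_j(t_j)|\le C\tau^{-1}(\|h(t)\|+\rho^{M+1})$ when all $|t_l|\le\rho$. Choose the $j$-th radius in $[\rho/2,\rho]$, at distance at least $\rho/(4M+4)$ from the moduli of the roots of $p_j$. Then $|p_j|\ge c'\rho^M$ on that circle, and the lemma follows.
\end{proof}

Let $s=(s_1,\dots,s_q)$ be forms of degree $\delta$ over $\kk$ whose zero set has codimension $q$. For $m\ge0$, let $\sigma$ be the restriction of $s\circ F^m$ to the chart $\{z_i=1\}$. The multiplicity operators of order $M$ of $\sigma\circ x$ are polynomials in the coordinates $(y,a)$ of the $M$-jet of $x$. Let $I_{m,i}$ be the ideal which they generate.

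\begin{lemma}\label{lem:aux}
There are $M$ and $C$, independent of $m$, such that $I_{m,i}$ contains a non-zero polynomial of degree at most $Cd^{m/2}$.
\end{lemma}

\begin{proof}
We first choose $M$ so that $I_{m,i}$ has codimension at least $3k$. This is a uniform version of Tougeron's theorem on finite determinacy \cite{Toug}. Let $\sigma(y)=0$. The forms $s_l$ and $k-q$ general linear forms vanishing at $f^m(y)$ generate a local ideal of colength at most $\delta^q$. By Lemma \ref{lem:generic}, its pull-back at $y$ has colength at most $\mu=\kappa\delta^q$. By semicontinuity, this bound persists when we perturb the last $k-q$ generators so that they define a smooth germ through $y$. If $x^0$ parametrizes that germ, then $(\sigma\circ x^0)$ has colength at most $\mu$.

Let $x$ be a polynomial map of degree at most $r$ with $x(0)=y$, and put
\[
x_\lambda(t)=x(\lambda t)+x^0(t_1^{r+1},\dots,t_q^{r+1})-y .
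\]
The colength of $(\sigma\circ x_\lambda)$ is at most $\mu(r+1)^q$ for $\lambda=0$, hence for general $\lambda$. The germ $x_\lambda(t/\lambda)$ has the same $r$-jet as $x$. So every $r$-jet has an extension of colength at most $\mu(r+1)^q$. Put $M_0=0$ and $M_{j+1}=\mu(M_j+1)^q$. By induction, the $M_j$-jets of colength greater than $M_j$ form a set of codimension at least $j$. We take $M=M_{3k}$.

Let $Q_1,\dots,Q_{3k}$ be general linear combinations of the generators of $I_{m,i}$. If they have no common zero, then $1\in I_{m,i}$. Otherwise they form a regular sequence at each common zero. They have degree $O(d^m)$ in $y$, and degree $O(1)$ in the variables $a$, whose number we denote by $b$. The polynomials $\Pi$ of degree at most $D$ in $3k+b$ variables form a space of dimension at least $cD^{3k+b}$. The functions $\Pi(Q,a)$ lie in a space of dimension $O((Dd^m)^kD^b)$. So for some $D\le Cd^{m/2}$ there is a non-trivial relation
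\[
\sum_\gamma\Pi_\gamma(a)Q^\gamma=0 .
\]
Take $|\gamma|$ minimal with $\Pi_\gamma\ne0$. Regular sequences are quasi-regular \cite[Theorem 16.2]{Mats}. So $\Pi_\gamma$ belongs to $(Q)$ locally at each point, hence globally.
\end{proof}

We return to the setting of Section \ref{sec:jets}. Fix $m$. For each chart take $P_i\in I_{m,i}$ as in the lemma, with a common degree bound $1\le D\le Cd^{m/2}$. Define
\begin{equation}\label{eq:psi}
\eta_m=(k+1)(M+1)Dd^{-m},\qquad
\psi_n=d^{-n}\log\Big|\prod_{i=0}^k\hat P_{i,n}\Big|-\eta_mu .
\end{equation}
Note that $\eta_m\to0$. Let $s_n$ represent $s$. At $t\in\Omega$, choose a chart for which $|X^i_{m,n}(t)|$ is largest. Let $\tau_n(t)$ be the largest modulus at $t$ of the multiplicity operators of order $M$ of
\begin{equation}\label{eq:local}
s_n\circ F^m\big(X_{m,n}/X^i_{m,n}\big).
\end{equation}
The map $[X_{m,n}]$ has Lipschitz constant $e^{O(n)}$. So on a polydisc of radius $e^{-O(n)}$ about $t$, it is holomorphic and bounded in that chart. There the norm of \eqref{eq:local} is comparable to $\|s_n(X_{0,n})\|/\|X_{0,n}\|^\delta$, with constants depending on $m$.

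\begin{proposition}\label{prop:psi}
The limit $\psi$ of $\psi_n$ satisfies $\psi\le0$ and $\ddc\psi\ge-\eta_m\ddc u$, and it vanishes on $\supp(\ddc u)^q$. Moreover there is $c_m>0$, independent of the maps $\iota_n$, such that
\[
\psi_n\le\max\{d^{-n}\log\tau_n,-c_m\}+o(1)
\]
locally uniformly on $\Omega$.
\end{proposition}

\begin{proof}
The first part follows from \eqref{eq:upper} and Theorem \ref{thm:jets}. Write $P_i$ as a combination of the generators of $I_{m,i}$. This identity lifts to $\C$, with coefficients of size at most $e^{o(d^n)}$ and with an error whose coefficients are at most $e^{-c_md^n}$. In the chart chosen at $t$, the jet of $[X_{m,n}]$ has size $e^{O(n)}$. This bounds the corresponding factor in \eqref{eq:psi}. For the other factors we use Cauchy's estimates, as in \eqref{eq:upper}.
\end{proof}

\section{Equidistribution and hyperbolicity}

We can now prove the two theorems of the introduction.

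\begin{proof}[Proof of Theorem \ref{thm:main}]
It is enough to prove convergence with $V$ replaced by an arbitrary sequence $V_n$ of cycles of degree $\delta$. We first assume that $p=q$, and work along an arbitrary non-principal ultrafilter. Put
\[
\mu_n=\delta^{-1}d^{-qn}[W\bullet(f^n)^*V_n].
\]
By the refined B\'ezout theorem \cite[\S12.3]{Fulton}, the mass of $\mu_n$ is at most $\deg W$.

\emph{Step 1. Equations.}
Let $V_\infty$ be the limit cycle of $V_n$. Take $q$ general linear projections $\pi_l:\P^k\dashrightarrow\P^{k-q+1}$. Their centers avoid $V_\infty$, and the hypersurfaces $\pi_l^*\pi_{l*}V_\infty$ meet in codimension $q$. Let $s_{l,n}$ be an equation of norm one for $\pi_l^*\pi_{l*}V_n$. These forms vanish on $V_n$. Their resultant with $k-q$ suitable linear forms has a non-zero limit. So they define forms $s$ over $\kk$ to which Section \ref{sec:mult} applies.

\emph{Step 2. The auxiliary function on $W$.}
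After renumbering the coordinates, $W\not\subset H$ and the affine coordinates $t=(z_1,\dots,z_q)$ are algebraically independent on $W$. Take a polynomial $\chi$ such that $t$ is a local coordinate on the non-empty set $W^0=(W\setminus H)\cap\{\chi\ne0\}$, and such that the derivations $\chi\partial_j$ preserve the coordinate ring of $W\setminus H$. On coordinate balls of $W^0$, we apply Proposition \ref{prop:psi} with $\iota_n=\iota=(1,z(t))$, so that $(\ddc u)^q=\mu_W$.

Fix $m$. The product in \eqref{eq:psi}, multiplied by a fixed power of $\chi$, is the restriction of a form $B_n$ of degree $\eta_md^n+O(1)$. The function
\[
\tilde\psi_n=d^{-n}\big(\log|B_n|-(\deg B_n)G\big)
\]
is $2\eta_mT$-psh on $\P^k$ for large $n$. It differs from $\psi_n$ by $o(1)$, locally uniformly on $W^0$. Proposition \ref{prop:psi} and \eqref{eq:hartogs} give
\begin{equation}\label{eq:mean}
\sup_W\tilde\psi_n\le o(1),\qquad\langle\mu_W,\tilde\psi_n\rangle\to0 .
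\end{equation}

\emph{Step 3. Regularization.}
Fix $0<\varepsilon<c_m$ and put $\theta_n=e^{-\varepsilon d^n}$. Let $S_n$ be the $\theta_n$-regularization of $\delta^{-1}[V_n]$, and let
\[
\nu_n=d^{-qn}(f^n)^*S_n\wedge[W].
\]
This measure has mass $\deg W$. By the coarea formula, it is an average of the measures $\delta^{-1}d^{-qn}[W\bullet(f^n)^*a_*V_n]$ over automorphisms $a$ which are $\theta_n$-close to the identity. For a constant $C_0$, all these measures are carried by $\{\|s_n\circ f^n\|\le C_0\theta_n\}$, where we use the Fubini--Study norm. Let $U_n$ be the open subset $\{\|s_n\circ f^n\|<2C_0\theta_n\}$ of $W$.

Since $\log^+\|S_n\|_\infty=O(1+\varepsilon d^n)$, Lemma \ref{lem:sp} and \eqref{eq:mean} give
\begin{equation}\label{eq:nu}
\lim|\langle\nu_n-\mu_W,\phi\rangle|\le C\varepsilon\|\phi\|_{C^2},\qquad
\lim\langle\nu_n,\tilde\psi_n\rangle\ge-C\varepsilon\eta_m
\end{equation}
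for smooth $\phi$. Here $C$ depends neither on $m$ nor on $\varepsilon$.

\emph{Step 4. Stability of the intersection points.}
Let $0\le\vartheta\le1$ be a smooth function on $\P^k$ such that $E=W\cap\supp\vartheta$ lies in $W^0$. Put $b=1/(2M+2)$. Call a point of $E$ \emph{good} if $\tau_n\ge\theta_n^b$ there, and \emph{bad} otherwise. At bad points, $\tilde\psi_n\le-b\varepsilon+o(1)$ by Proposition \ref{prop:psi}. So \eqref{eq:mean} and \eqref{eq:nu} give
\begin{equation}\label{eq:bad}
\lim\nu_n(\text{bad points})\le C\eta_m/b .
\end{equation}

At a good point of $U_n$, rescale the variable by $e^{-O(n)}$ and apply Lemma \ref{lem:BN} to \eqref{eq:local}, with $\tau=\theta_n^be^{-O(n)}$ and $\rho=\theta_n^{2b}$. We obtain a polydisc about this point, with radii at most $\theta_n^{2b}$, on whose boundary
\[
\|s_n\circ f^n\|\ge\theta_n^{(2M+1)b}e^{-O(n)}>2C_0\theta_n .
\]
The connected component $U$ of $U_n$ which contains the point lies in this polydisc. For all $a$ as above, $U\cap f^{-n}(aV_n)$ is an analytic set contained in a fixed compact subset of $U$. So it is finite, and its total multiplicity does not depend on $a$. Hence $\mu_n(U)=\nu_n(U)$.

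Let $U_n'$ be the union of these components. Their diameters tend to zero uniformly. Comparing total masses, we get $\mu_n(W\setminus U_n')\le\nu_n(W\setminus U_n')$. Every point of $U_n\setminus U_n'$ is bad or lies outside $E$. Therefore, by \eqref{eq:nu} and \eqref{eq:bad},
\[
\lim|\langle\mu_n-\mu_W,\phi\rangle|\le C\varepsilon\|\phi\|_{C^2}
+2\|\phi\|_\infty\big(\langle\mu_W,1-\vartheta\rangle+C\varepsilon\|\vartheta\|_{C^2}+C\eta_m/b\big).
\]
Let $\varepsilon\to0$, then $m\to\infty$, and then let $\vartheta$ increase to $1$ on $W^0$. Since $b$ does not depend on $m$, we get $\mu_n\to\mu_W$. The ultrafilter was arbitrary, so the whole sequence converges.

\emph{Step 5. The case $p<q$.}
Put $R_n=\delta^{-1}d^{-pn}[W\bullet(f^n)^*V_n]$. For almost every linear subspace $\Lambda$ of codimension $q-p$, the variety $W\cap\Lambda$ is irreducible of dimension $p$, and for all $n$,
\[
(W\bullet(f^n)^*V_n)\cdot\Lambda=(W\cap\Lambda)\bullet(f^n)^*V_n .
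\]
By the first case, $R_n\wedge[\Lambda]\to T^p\wedge[W\cap\Lambda]$, and the masses are bounded. Let $\omega'$ be the Fubini--Study form of any Hermitian metric on $\C^{k+1}$. Averaging over $\Lambda$ with the corresponding invariant measure, we get
\[
R_n\wedge(\omega')^{q-p}\to T^p\wedge[W]\wedge(\omega')^{q-p}.
\]
The forms $(\omega')^{q-p}$ span the $(q-p,q-p)$-forms at every point. A partition of unity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
By the theorems of Brody and Green \cite[\S3.6]{Kob}, it is enough to exclude non-constant entire curves in $f^{-n}(V)$ and in its complement. Suppose that such curves exist for infinitely many $n$, for hypersurfaces $V_n=\{s_n=0\}$ with $\|s_n\|=1$. Choose an ultrafilter which contains this set of integers.

By Brody's lemma and Hurwitz's theorem, we may assume that the curves have derivative of norm at most $1$, with equality at $0$. They converge to a non-constant entire curve $\gamma$. We have $\gamma^*T\ne0$. Otherwise $\gamma$ would have a lift to $\C^{k+1}$ on which $G=0$, and this lift would be bounded. On a small disc about a point $t_0\in\supp\gamma^*T$, choose converging lifts $\iota_n\to\iota$. We are then in the setting of Section \ref{sec:jets}, with $q=1$.

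Let $h_n=s_n\circ F^n\circ\iota_n$ and $v=v_h-\delta u$. By Theorem \ref{thm:jets} with $r=m=0$, we have $v\le0$ and $v(t_0)=0$. So for large $n$, the function $h_n$ is not identically zero, and therefore has no zeros. The harmonic functions $d^{-n}\log|h_n|$ then converge locally uniformly. Hence $v$ is continuous and $\ddc v=-\delta\ddc u$.

Choose $m$ with $\eta_m<\delta$, and let $\psi$ be given by Proposition \ref{prop:psi}. Cauchy's estimates give $d^{-n}\log\tau_n\le v+o(1)$. So $\psi\le v$ on a neighborhood of $t_0$ where $v>-c_m$. The function $\psi-(\eta_m/\delta)v$ is subharmonic and vanishes at $t_0$. Near $t_0$, it satisfies
\[
\psi-(\eta_m/\delta)v\le(1-\eta_m/\delta)v\le0 .
\]
By the maximum principle it vanishes near $t_0$, and then so does $v$. Thus $\ddc u=0$ near $t_0$, which contradicts the choice of $t_0$.
\end{proof}

\begin{remark}
The argument gives no rate in Theorem \ref{thm:main} and no bound for $n_0$ in Theorem \ref{thm:hyp}. Genericity is used only through Lemma \ref{lem:generic} and Proposition \ref{prop:descent}. We do not know whether the two theorems hold on a Zariski open set of maps.
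\end{remark}

\end{document}
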